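\documentclass[prd,preprint,11pt]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Exact Gauge Invariance from Gravitization, and the Higgs Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that gravity can restore exactly the gauge symmetries broken by a UV cutoff. The known mechanism, which trades the cutoff of a flat spacetime effective action for curvature, leaves a Planck-suppressed breaking and does not act on cutoff-independent breaking terms. Here all the offending terms multiply the scalar curvature of an affine connection, and the conformal factor of the metric transforms under the gauge group. The outcome is Einstein gravity coupled to the gauge-invariant Standard Model, in closed form for the hard masses and order by order for every other local operator. No new particles are needed for a positive Newton constant. Among dimension-four actions linear in the Ricci curvatures, no other form is gauge invariant. If a secluded gauge boson couples to curvature additively, gauge invariance makes the Higgs mass-squared proportional to a technically natural portal coupling, so that neither the cutoff nor heavy particles shift it additively. As in the earlier work, loops are postulated to be computed in flat spacetime before gravity enters. The cosmological constant problem is not solved.
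\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Summary}

A physical momentum cutoff $\Lambda$ damages the Standard Model (SM) in three ways. It gives the Higgs field a mass-squared of order $\Lambda^2$ \cite{natural}, the vacuum an energy of order $\Lambda^4$ \cite{ccp}, and the gauge bosons hard masses that break the gauge group \cite{clm}. Demir proposed in \cite{d17}, following \cite{d16}, to cure all three by forming the effective action in flat spacetime and then reading $\Lambda^2$ as a fixed value of the curvature. This procedure, called gravitization, induces Newton's constant in the spirit of Sakharov \cite{sakharov} and turns the quadratic Higgs mass correction into a Higgs--curvature coupling.

The original form asks one metric to be both flat and curved. Its successor, symmergent gravity \cite{d19,d21,d23,d23b}, repairs this by using the curvature of an independent connection. Gauge invariance then holds only up to terms of order $G_N$ \cite{d21,d23b,bks}. Both versions need new bosons to generate gravity, and in both a heavy particle with a sizable Higgs coupling still destabilizes the Fermi scale. A separate line of work links the cutoff to curvature by fixing the number of modes on a sphere \cite{modes}. It has recently given stable scalar masses at one loop in a scalar model \cite{cardinal}, but it starts from a different postulate and is not concerned with hard gauge boson masses.

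The present work keeps the postulate of \cite{d17} and the independent connection of \cite{d19}, and makes the restoration exact. The new step is to let the metric compensate gauge transformations, as a Stueckelberg field does \cite{stueck}. Two of the tools are known: the Weyl invariance of the coupling of a squared scalar field to affine curvature \cite{palatini}, and vector-dependent redefinitions of the metric \cite{vectormetric}. A coupling of the squared gauge field to the affine scalar curvature also occurs in a string-motivated model of \cite{d23b}. There it is cancelled to leading order against the metrical curvature, and this subtraction turns out to be incompatible with exact invariance.

Sec.~\ref{options} defines gravitization and gauge invariance, and explains why the geometry must transform.

Sec.~\ref{flat} gives the flat effective action and the problems that earlier treatments leave open.

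Sec.~\ref{exact} builds the curved action. Sec.~\ref{hard} removes the hard masses in closed form. Sec.~\ref{allops} extends this to arbitrary local operators at any loop order (Result 1). Sec.~\ref{unique} proves uniqueness within a class that contains the action of \cite{d19} (Result 2). Sec.~\ref{newton} shows that the SM spectrum is enough for attractive gravity.

Sec.~\ref{higgs} derives a sum rule for the Higgs mass (Result 3), evaluates it in a minimal model, and applies it to the see-saw. This section needs one additional hypothesis, which is stated there.

Sec.~\ref{conc} concludes and lists what remains open.

\section{Gauge-Inert Geometry or Gauge-Variant Geometry?}
\label{options}

The signature is $(-+++)$. The metric $g_{\mu\nu}$ has covariant derivative $\nabla$ and Ricci tensor $R_{\mu\nu}$. An independent torsion-free connection $\Gamma$ has symmetrized Ricci tensor $\RR_{\mu\nu}$, and $\RR=g^{\mu\nu}\RR_{\mu\nu}$. The matter fields $\Psi$ are the canonically normalized gauge fields $V^a_\mu$, the Higgs doublet $H$ and the fermions $\psi$.

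The {\bf postulate} taken from \cite{d17} is that all fluctuations above the Fermi scale, heavy particles included, are integrated out in flat spacetime, and that classical geometry is attached to the resulting action $S_{\rm flat}$. A {\bf gravitization} of $S_{\rm flat}$ is a local, generally covariant action $S[g,\Gamma,\Psi]$ that equals $S_{\rm flat}[\Psi]$ on the {\bf cut-view}
\begin{equation}
g_{\mu\nu}=\eta_{\mu\nu},\qquad \RR_{\mu\nu}=K\eta_{\mu\nu},
\label{cut}
\end{equation}
where $K\neq0$ is a constant. Earlier work identifies $K$ with $\Lambda^2$. The cut-view is a matching condition and need not solve the field equations.

Such configurations exist for either sign of $K$. A constant connection whose only nonzero components are $\Gamma^0_{00}=x$, $\Gamma^0_{ij}=y\,\delta_{ij}$ and $\Gamma^i_{0j}=\Gamma^i_{j0}=z\,\delta^i_j$ has
\begin{equation}
\RR_{00}=3z(x-z),\qquad \RR_{0i}=0,\qquad \RR_{ij}=y(x+z)\,\delta_{ij}.
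\end{equation}
The choice $(x,y)=(0,3z)$ gives $K=3z^2$, and $(x,y)=(2z,-z)$ gives $K=-3z^2$.

There are two ways in which the gauge group might act:
\begin{itemize}
\item The geometry is {\bf gauge-inert}. An exact gauge symmetry of $S$ would then preserve (\ref{cut}) and be a symmetry of $S_{\rm flat}$, which has none. One can only hope that the breaking becomes small once $\Gamma$ is eliminated, as in symmergent gravity.
\item The geometry is {\bf gauge-variant}. Then $S$ can be exactly invariant, and $S_{\rm flat}$ fails to be so only because it is evaluated on a fixed geometry.
\end{itemize}
The second way is followed here. An action will be called {\bf gauge invariant} if it is unchanged by
\begin{equation}
\delta V_\mu=D_\mu\theta
\label{defG}
\end{equation}
accompanied by {\it some} variations of $g$, $\Gamma$, $H$ and $\psi$. These are to be linear in $\theta$ and its derivatives, local, and expandable in powers of the matter fields. The variations $\delta g$ and $\delta\Gamma$ are to vanish at $\Psi=0$, and $\delta H$ and $\delta\psi$ at $H=\psi=0$.

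\section{The Flat Effective Action and Its Unresolved Problems}
\label{flat}

The operators of dimension two are
\begin{equation}
O_H=H^\dagger H,\qquad O_V=g^{\mu\nu}V^a_\mu V^a_\nu ,
\end{equation}
with one $O_V$ for each factor of the gauge group; $O_G$ is that of the gluon. The index $i$ runs over all of them. The gauge-invariant operators of dimension four, with loop-corrected constant coefficients, are collected in
\begin{equation}
\LL_c=-\tfrac14\sum_V V^a_{\mu\nu}V^{a\mu\nu}-|D_\mu H|^2-\tfrac16R\,O_H-\lambda O_H^2+\LL_{\rm Dirac}+\LL_{\rm Yukawa}.
\end{equation}
This Lagrangian does not contain $\Gamma$. Its action is invariant under the Weyl rescaling \cite{ccj}
\begin{equation}
g_{\mu\nu}\to e^{2\sigma}g_{\mu\nu},\quad H\to e^{-\sigma}H,\quad \psi\to e^{-3\sigma/2}\psi,\quad V_\mu\to V_\mu,\quad \Gamma\to\Gamma .
\label{weyl}
\end{equation}
Under (\ref{weyl}) the three quantities $O_H$, $O_V$ and $\RR$ all scale as $e^{-2\sigma}$.

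The flat effective action is taken to have a local expansion that respects Lorentz and rigid gauge transformations:
\begin{equation}
S_{\rm flat}=\int d^4x\,\{\LL_c+\PP\},\qquad \PP=p_0+\sum_i p_iO_i+\PP_{\geq4}.
\label{Sflat}
\end{equation}
Here $p_0\sim\Lambda^4$ and $p_i\sim\Lambda^2$ are the full coefficients, including tree-level terms and heavy thresholds, and $p_0$ and $p_G$ are nonzero. The term $\PP_{\geq4}$ holds all other operators, of dimension four or more. Moving an invariant dimension-four operator between $\PP$ and $\LL_c$ is a finite renormalization.

Three problems survive in \cite{d17,d19,d21,d23,d23b}.
\begin{enumerate}
\item {\bf Residual breaking.} Symmergence replaces the hard masses by $V^{a\mu}V^{a\nu}(\RR_{\mu\nu}-R_{\mu\nu})$. After $\Gamma$ is eliminated this is of order $G_N$, but it is not zero.

\item {\bf Unsuppressed breaking.} A cutoff also generates non-invariant operators that carry no power of $\Lambda$ \cite{clm}. For example, a scalar of charge $e$ and negligible mass in a constant Euclidean potential $a_\mu=eA_\mu$ gives
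\begin{equation}
f(a)=\int_{|k|<\Lambda}\frac{d^4k}{(2\pi)^4}\ln (k+a)^2=f(0)+\frac{\Lambda^2a^2}{32\pi^2}-\frac{(a^2)^2}{192\pi^2},\qquad |a|<\Lambda .
\label{oneloop}
\end{equation}
To see this, use $\Delta\ln k^2=4/k^2$ and $\Delta^2\ln k^2=-16\pi^2\delta^4(k)$. They give $\Delta f(0)=\Lambda^2/4\pi^2$ and $\Delta^2f=-1/\pi^2$, and rotation invariance then fixes $f$. A constant potential is pure gauge, so both terms violate gauge invariance. No substitution for $\Lambda^2$ affects the second. Such terms are omitted in \cite{d17}, and are avoided in \cite{d23} by a special regularization \cite{detached}.

\item {\bf Heavy thresholds.} A particle of mass $m_\Phi$ and Higgs coupling $\lambda_\Phi$ shifts the Higgs mass-squared by about $\lambda_\Phi m_\Phi^2/16\pi^2$. This shift passes unchanged into curved spacetime.
\end{enumerate}

\section{Exact Gravitization of the SM Effective Action and Its Uniqueness}
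\label{exact}

This section removes Problems 1 and 2, and shows how little freedom there is in doing so.

\subsection{Absorbing the Hard Masses}
\label{hard}

For constants $M^2>0$, $\omega_i$, $\rho$ and $m^2$, consider
\begin{equation}
S=\int d^4x\sqrt{-g}\,\Big\{\tfrac12M^2\Omega^2\,\RR+\LL_c-\rho\,\Omega^4-m^2\Omega^2O_H\Big\},\qquad \Omega^2=1+\sum_i\omega_iO_i ,
\label{family}
\end{equation}
on the domain $\Omega^2>0$. Introduce the variables
\begin{equation}
\hat g_{\mu\nu}=\Omega^2g_{\mu\nu},\qquad \hat H=\Omega^{-1}H,\qquad \hat\psi=\Omega^{-3/2}\psi,\qquad \hat V_\mu=V_\mu .
\label{hat}
\end{equation}
Since $\hat O_i=\Omega^{-2}O_i$, one has $\Omega^{-2}=1-\sum_i\omega_i\hat O_i$. The change of variables is therefore algebraic and invertible. It is a Weyl rescaling, so it preserves the action of $\LL_c$, and (\ref{family}) is identically
\begin{equation}
S=\int d^4x\sqrt{-\hat g}\,\Big\{\tfrac12M^2\hat g^{\mu\nu}\RR_{\mu\nu}+\LL_c(\hat g,\hat\Psi)-\rho-m^2\hat H^\dagger\hat H\Big\}.
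\label{einstein}
\end{equation}
This is invariant under an ordinary gauge transformation $u(x)$ of $\hat\Psi$ at fixed $\hat g$ and $\Gamma$. In the original variables the symmetry reads
\begin{equation}
\begin{gathered}
V\to V^u,\quad g_{\mu\nu}\to e^{2\sigma}g_{\mu\nu},\quad H\to e^{-\sigma}uH,\quad \psi\to e^{-3\sigma/2}u\psi,\quad \Gamma\to\Gamma,\\
e^{2\sigma}=1-\sum_V\omega_V\big(O_V[g,V^u]-O_V[g,V]\big),
\end{gathered}
\label{symmetry}
\end{equation}
wherever the last expression is positive. Indeed, (\ref{symmetry}) takes $\Omega^2$ to $e^{-2\sigma}\Omega^2$ and so leaves $\hat g$ fixed.

Now let $\PP_{\geq4}=0$, and choose $\rho=m^2=0$, $\omega_i=p_i/p_0$ and $M^2=p_0/2K$. Then (\ref{family}) becomes
\begin{equation}
S=\int d^4x\sqrt{-g}\,\Big\{\LL_c+\frac{\RR}{4K}\Big(p_0+p_HH^\dagger H+\sum_Vp_VV^a_\mu V^{a\mu}\Big)\Big\},
\label{basic}
\end{equation}
whose cut-view is precisely (\ref{Sflat}). It has the following properties.
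\begin{enumerate}
\item Gauge invariance holds off shell and without any expansion in $G_N$. This settles Problem 1.
\item The connection equation of (\ref{einstein}) makes $\Gamma$ the Levi-Civita connection of $\hat g$. Gravity is Einstein's, with reduced Planck mass $M$ and no additional degree of freedom.
\item The coefficients $p_H$ and $p_V$ are absent from (\ref{einstein}). They do not survive even as curvature couplings.
\item Only the $p_0$ term of (\ref{basic}) is not Weyl invariant. The conformal factor therefore acts as a Lagrange multiplier that sets $\RR=0$, which switches off every hard mass on every solution.
\end{enumerate}

\subsection{Absorbing All Other Operators}
\label{allops}

Only two properties of $\Omega$ were used above: it is a scalar, and (\ref{hat}) is invertible. This permits an arbitrary $\PP$. Let
\begin{equation}
\LL'=-\rho-m^2O_H+\LL'_{\geq5},\qquad |\rho|<|p_0|,
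\end{equation}
be a gauge-invariant matter Lagrangian that is to be kept in curved spacetime. The last term holds operators of dimension five or more, such as the neutrino mass operator. Put $p_\pm=p_0\pm\rho$, give $K$ the sign of $p_0$, and define
\begin{equation}
S=\int d^4x\sqrt{-g}\,\Big\{\tfrac12M^2\Omega^2\,\RR+\LL_c+\Omega^4\LL'(\hat g,\hat\Psi)\Big\},\qquad M^2=\frac{p_+}{2K},
\label{general}
\end{equation}
with hats as in (\ref{hat}). Now $\Omega^2=1+\sum_{d\geq2}\omega^{(d)}$, where $\omega^{(d)}$ is a sum of local matter operators of dimension $d$ that do not contain $\Gamma$. The cut-view of (\ref{general}) equals (\ref{Sflat}) if, at $g=\eta$,
\begin{equation}
p_+\Omega^2-\rho\,\Omega^4-m^2\Omega^2O_H+\Omega^4\LL'_{\geq5}(\hat g,\hat\Psi)=\PP .
\label{match}
\end{equation}
The constant term holds because $p_+-\rho=p_0$. At dimension $d$ the equation has the form
\begin{equation}
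p_-\,\omega^{(d)}=\PP^{(d)}+\big(\text{terms fixed by $\LL'$ and by $\omega^{(d')}$ with $d'<d$}\big).
\end{equation}
As $p_-\neq0$, this determines each $\omega^{(d)}$ in turn. Any covariant extension of $\omega^{(d)}$ to curved $g$ may be used.

It remains to invert (\ref{hat}). In terms of the hatted fields, $\zeta=\Omega^2$ obeys
\begin{equation}
\zeta=1+\sum_{d\geq2}\omega^{(d)}\big[\zeta^{-1}\hat g,\ \zeta^{1/2}\hat H,\ \zeta^{3/4}\hat\psi,\ \hat V\big].
\end{equation}
The dimension-$d$ part of the right side involves $\zeta$ only through dimension $d-2$, so there is exactly one local series solution. The Weyl invariance of $\LL_c$ again turns (\ref{general}) into (\ref{einstein}), now with $\LL'_{\geq5}$ added. This proves:

\medskip\noindent{\bf Result 1.} {\it For every flat action (\ref{Sflat}) and every $\LL'$, the action (\ref{general}) is a gauge-invariant gravitization. It is equivalent to Einstein gravity coupled to $\LL_c+\LL'$. The equivalence holds to all orders in the expansion in operator dimension, and in closed form for the family (\ref{family}).}\medskip

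The loop order and the shape of the cutoff played no role, so Problem 2 is settled. The series is understood in the same order-by-order sense as the effective action itself.

One may take $\rho$ and $m^2$ to be the tree-level and logarithmic terms, as prescribed in \cite{d17}. This removes the power-law sensitivities as in that work, now with exact gauge invariance and a consistent cut-view. But Result 1 also shows that this choice is a prescription: with $\Omega$ unrestricted, any $m^2$ can be matched. A statement about the Higgs mass requires a restriction on the curved action. Power counting provides one.

\subsection{Singling Out the Curved Action}
\label{unique}

Consider the following actions, which have dimension at most four and are linear in the two Ricci tensors:
\begin{equation}
\LL=\LL_c+\tfrac12\big(M^2g^{\mu\nu}+Q^{\mu\nu}\big)\big(\RR_{\mu\nu}-R_{\mu\nu}\big)+\tfrac12\big(\tau M^2g^{\mu\nu}+Q'^{\mu\nu}\big)R_{\mu\nu}-U .
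\label{class}
\end{equation}
Here $M^2>0$ and $\tau\neq0$, and
\begin{equation}
Q^{\mu\nu}=\sum_i\beta_iO_i\,g^{\mu\nu}+\sum_V\gamma_VV^{a\mu}V^{a\nu},\qquad U=U_0+U_2+U_4,\qquad U_2=\sum_i\mu_iO_i .
\end{equation}
The tensor $Q'$ has the same form with independent coefficients $\beta_i'$ and $\gamma_V'$. The term $U_4$ is any quartic polynomial in $H$ and $V$ with Lorentz and rigid gauge invariance. The class allows a bare Einstein--Hilbert term, any Higgs--curvature coupling, and curvature-free mass terms. It contains the symmergent action of \cite{d19}, for which $\tau=1$, $\gamma_V\neq0$ and $\beta_V=\beta_V'=\gamma_V'=0$.

\medskip\noindent{\bf Result 2.} {\it Suppose that the cut-view of (\ref{class}) has $p_G\neq0$. Then (\ref{class}) is gauge invariant in the sense of Sec.~\ref{options} if and only if it has the form (\ref{family}), up to a shift of $\lambda$.}\medskip

Sufficiency was shown in Sec.~\ref{hard}. For necessity, let $\EE_\Phi$ denote the Euler--Lagrange expression of a field $\Phi$. Gauge invariance gives the Noether identity
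\begin{equation}
\int\Big(\EE_V^\mu\cdot D_\mu\theta+\sum_{\Phi\neq V}\EE_\Phi\,\delta\Phi\Big)=0
\label{noether}
\end{equation}
for compactly supported $\theta$. Set the fermions to zero and take $V$ and $H$ of order $\varepsilon$. The expansion is around the maximally symmetric solution with $\RR_{\mu\nu}=R_{\mu\nu}=\ell g_{\mu\nu}$ and $\ell=U_0/\tau M^2$. Since $\delta\Phi=O(\varepsilon)$, the identity shows that $D_\mu\EE_V^\mu=O(\varepsilon^{n+1})$ whenever all the other $\EE_\Phi$ are $O(\varepsilon^n)$.

In Steps 1 to 3 the gauge fields lie along commuting generators, and $H$ is switched on only together with gluons. For each such generator,
\begin{align}
(D_\mu\EE_V^\mu)^a&=\nabla_\mu\Big(\MM_V^{\mu\nu}V^a_\nu-\frac{\partial U_4}{\partial V^a_\mu}\Big),\label{div}\\
\MM_V^{\mu\nu}&=\big[\beta_V(\RR-R)+\beta_V'R-2\mu_V\big]g^{\mu\nu}+\gamma_V(\RR^{\mu\nu}-R^{\mu\nu})+\gamma_V'R^{\mu\nu}.
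\end{align}

\medskip\noindent{\bf Step 1: first order.} With $H=0$ and the background geometry, the other $\EE_\Phi$ are $O(\varepsilon^2)$ for any $V$. The order-$\varepsilon$ part of (\ref{div}) must vanish, so
\begin{equation}
2\mu_V=(4\beta_V'+\gamma_V')\,\ell .
\label{step1}
\end{equation}
The linearized gauge field equations are thus Maxwell's. The background is locally conformally flat, and any potential of degree at most one in conformally flat coordinates solves them. Hence $V$ and its first derivatives can be chosen freely at a point. The same holds for $H$, which obeys a Klein--Gordon equation.

\medskip\noindent{\bf Step 2: third order.} Let $V$ and $H$ be $\varepsilon$ times solutions of the linear equations, and let $\Gamma$ solve its own equation. It is then the Levi-Civita connection of the metric whose inverse density is $\sqrt{-g}\,(g^{\mu\nu}+Q^{\mu\nu}/M^2)$. By general covariance the order-$\varepsilon^2$ source in the metric equation is conserved. That equation is a linearized Einstein equation, so it has a local solution. All $\EE_\Phi$ with $\Phi\neq V$ are now $O(\varepsilon^3)$, and (\ref{div}) must vanish at order $\varepsilon^3$.

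A shift of $\sqrt{-g}\,g^{\mu\nu}$ by $\sqrt{-g}\,Q^{\mu\nu}$ changes the Ricci tensor at first order by
\begin{equation}
r_{\mu\nu}(Q)=\tfrac12\Big(\Box Q_{\mu\nu}-\tfrac12g_{\mu\nu}\Box Q^\alpha{}_\alpha-\nabla^\alpha\nabla_\mu Q_{\alpha\nu}-\nabla^\alpha\nabla_\nu Q_{\alpha\mu}\Big).
\end{equation}
The operator $r$ is formally self-adjoint, being the Hessian of the Einstein--Hilbert action. Choose the matter fields to vanish at a point $x_0$, with arbitrary first derivatives. At $x_0$, to order $\varepsilon^2$, the connection and metric equations give
\begin{equation}
M^2(\RR_{\mu\nu}-R_{\mu\nu})=r_{\mu\nu}(Q),\qquad \tau M^2(R_{\mu\nu}-\ell g_{\mu\nu})=T_{\mu\nu}-r_{\mu\nu}(Q').
\label{second}
\end{equation}
Here $T_{\mu\nu}$ is the stress tensor of $\LL_c$. It is traceless at $x_0$ by Weyl invariance.

Take one gauge field component $A$ as a probe and one other field as a source. At $x_0$, (\ref{div}) reduces to $\MM_A^{\mu\nu}\nabla_\mu A_\nu$, with no contribution from $U_4$. The two fields can be rescaled separately and $\nabla_{(\mu}A_{\nu)}$ is arbitrary. The contribution of the source to $\MM_A$ therefore vanishes. Write $w=(\beta,\gamma)$, and $w\circ t=\beta g\,\tr t+\gamma t$ for a symmetric tensor $t$. By (\ref{step1}) and (\ref{second}) the condition is
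\begin{equation}
\tau\,w_A\circ r(Q)+w_A'\circ\big(T-r(Q')\big)=0,
\label{massless}
\end{equation}
where $Q$, $Q'$ and $T$ are those of the source alone.

First let the source be a pure-gauge vector $B$. Then $T=0$, and $P_{\mu\nu}=\nabla_\mu B_\nu$ is an arbitrary symmetric tensor at $x_0$. There
\begin{equation}
-r(Q)=\beta_B\big(2P^2+g\,\tr P^2\big)+\gamma_B\big(P\,\tr P+\tfrac12g\,\tr P^2\big),
\end{equation}
and consequently
\begin{align}
-w_A\circ r(Q)={}&2\gamma_A\beta_B\,P^2+\gamma_A\gamma_B\,P\,\tr P+\beta_A\gamma_B\,g\,(\tr P)^2\nonumber\\
&+\big(6\beta_A\beta_B+2\beta_A\gamma_B+\gamma_A\beta_B+\tfrac12\gamma_A\gamma_B\big)\,g\,\tr P^2 .
\end{align}
The four tensor structures are independent in four dimensions, so (\ref{massless}) requires
\begin{equation}
\tau\,w_A\otimes w_B=w_A'\otimes w_B' .
\label{tensor}
\end{equation}
Next let $B$ have a nonzero field strength. By (\ref{tensor}) the terms with $r$ still cancel in (\ref{massless}). What is left is $\gamma_A'T_{\mu\nu}=0$, so $\gamma_A'=0$.

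Apply (\ref{tensor}) to two commuting gluons. If $w_G=0$, then $w_G'=0$, and $\mu_G=0$ by (\ref{step1}). This would make $p_G=\tfrac12K(4\beta_G+\gamma_G)-\mu_G$ vanish, against the hypothesis. Hence $w_G\neq0$ and $w_G'=s\,w_G$ with $s^2=\tau$. Keeping a gluon as the source and taking any probe gives $w_V'=s\,w_V$. It follows that $\gamma_V=0$ for every gauge factor, and that $\beta_G\neq0$.

Finally take a gluon as the probe and $H$ as the source. Since $\tr r(fg)=-3\Box f$, (\ref{massless}) gives $(s\beta_H-\beta_H')\Box O_H=0$. At $x_0$ the factor $\Box O_H=2|\nabla H|^2$ is arbitrary, so $\beta_H'=s\beta_H$. Altogether,
\begin{equation}
Q^{\mu\nu}=\Sigma\,g^{\mu\nu},\qquad Q'^{\mu\nu}=s\,\Sigma\,g^{\mu\nu},\qquad \tau=s^2,\qquad \Sigma=\sum_i\beta_iO_i .
\end{equation}

\medskip\noindent{\bf Step 3: fifth order.} Put $F=M^2+\Sigma$. On a solution, $\Gamma$ is the Levi-Civita connection of $Fg$, and the action is stationary under (\ref{weyl}). These two facts give, exactly,
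\begin{align}
&\RR-R=-\frac{3\Box\Sigma}{F}+\frac{3(\nabla\Sigma)^2}{2F^2},\\
&M^2\RR+(s^2-1)M^2R-3(s-1)\Box\Sigma=4U_0+2U_2 .
\end{align}
Solving them for the combination that enters $\MM_G$,
\begin{equation}
\RR+(s-1)R=\frac{4U_0+2U_2}{sM^2}+\frac{3(s-1)}{s}\left[\frac{\Sigma\,\Box\Sigma}{M^2F}+\frac{(\nabla\Sigma)^2}{2F^2}\right].
\label{combo}
\end{equation}
A symmetry of an action maps solutions to solutions \cite{olver}. Act on the background with parameter $\varepsilon\theta$ along one color generator. This yields a power-series solution with $H=0$ and a single gluon $A_\mu=\varepsilon\nabla_\mu\theta$, where $\theta$ is arbitrary. On it $\Sigma=\beta_GA^2$, and $U_4=u_4(A^2)^2$ for a constant $u_4$. The gluon equation is
\begin{equation}
\big\{\beta_G[\RR+(s-1)R]-2\mu_G-4u_4A^2\big\}A^\mu=0 .
\end{equation}
By (\ref{combo}), the braces contain a polynomial $k_0+k_1A^2$ and a derivative term that starts at order $\varepsilon^4$. Orders $\varepsilon^0$ and $\varepsilon^2$ force $k_0=k_1=0$. Order $\varepsilon^4$ then requires
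\begin{equation}
(s-1)\big[\chi\,\Box\chi+\tfrac12(\nabla\chi)^2\big]=0,\qquad \chi=(\nabla\theta)^2 .
\end{equation}
Only the first term in the bracket contains third derivatives of $\theta$, so the bracket is not identically zero. Therefore $s=1$.

\medskip\noindent{\bf Step 4: the potential.} Define $\omega_i=\beta_i/M^2$, $\rho=U_0$ and $m^2=\mu_H-2\rho\,\omega_H$. Equation (\ref{step1}) now reads $\mu_V=2\rho\,\omega_V$. Hence $\tilde U=U-\rho\,\Omega^4-m^2\Omega^2O_H$ is purely quartic, and the action is (\ref{family}) minus $\int\sqrt{-g}\,\tilde U$.

Let $\delta_1$ be the infinitesimal form of (\ref{symmetry}). It acts on $V$ as the assumed symmetry $\delta$ does, so
\begin{equation}
\delta_1\int\sqrt{-g}\,\tilde U=\int\sum_{\Phi\neq V}\EE_\Phi\,(\delta-\delta_1)\Phi .
\end{equation}
Take arbitrary linear solutions for all components of $V$ and $H$. Solve the equations of $g$, $\Gamma$ and $H$ through order $\varepsilon^2$; the last is an inhomogeneous Klein--Gordon equation. The right side is then $O(\varepsilon^4)$, and order $\varepsilon^3$ of the left side gives $\nabla_\mu(\partial\tilde U/\partial V^a_\mu)=0$.

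The fields and their first derivatives are arbitrary at a point, so $\partial^2\tilde U/\partial V^a_\mu\partial V^b_\nu=0$. Lorentz invariance forbids terms linear in $V$. Thus $\tilde U$ is a multiple of $O_H^2$, which shifts $\lambda$. This completes the proof.

\medskip
Result 2 has three consequences within the class (\ref{class}).
\begin{enumerate}
\item The residual breaking in the action of \cite{d19} is genuine. That action has $\gamma_V\neq0$, so no transformation of the kind allowed in Sec.~\ref{options} leaves it invariant.
\item A bare Einstein--Hilbert term is forbidden, and the Higgs--curvature coupling must take the conformal value $1/6$. In \cite{d17,d19} this coupling is about $10^{-2}$.
\item If $\PP_{\geq4}=0$, then (\ref{basic}) is the only gauge-invariant gravitization for a given $K$. The cut-view of (\ref{family}) contains
\begin{equation}
-\rho\,\omega_G^2\,O_G^2-(m^2+2\rho\,\omega_H)\,\omega_G\,O_GO_H ,
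\end{equation}
and $\omega_G\neq0$, so $\rho=m^2=0$. The absence of curvature-free power-law terms, which \cite{d17} has to impose, is here a consequence of gauge invariance.
\end{enumerate}

\subsection{Obtaining Attractive Gravity from the SM Alone}
\label{newton}

In earlier work, the sign and size of $K$ are tied to the Ricci term in the commutator of covariant derivatives, against which the hard masses have to cancel. A positive Newton constant with $\Lambda=M_{Pl}$ then calls for an excess of about $1325$ new bosonic degrees of freedom \cite{d17}. The later versions call for heavy new bosons \cite{d19,d23b}.

No such cancellation is used here. The symmetry holds for every $K$, and $M^2=p_+/2K$ is positive whenever $K$ has the sign of $p_0$. As an illustration, take $\rho=0$ and the one-loop SM value used in \cite{d17}, $p_0=-62\Lambda^4/64\pi^2$. Then $K=-\Lambda^2$ gives
\begin{equation}
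\Lambda=\frac{8\pi}{\sqrt{31}}\,M_{Pl}\simeq1.1\times10^{19}\ {\rm GeV},
\end{equation}
while $K\simeq-0.05\Lambda^2$ gives $\Lambda=M_{Pl}$. The size of Newton's constant is not predicted, since it is traded for $K$. It no longer constrains the spectrum.

\section{Heavy Fields and the Stability of the Higgs Mass}
\label{higgs}

The third consequence above shows that gauge invariance reads $m^2$ off the {\it quartic} couplings of the flat action. In the SM alone this gives no protection, because a real cutoff generates non-invariant quartics, as in (\ref{oneloop}). Protection requires quartics that no cutoff can generate. A secluded sector supplies them.

\subsection{Tying the Higgs Mass to a Secluded Gauge Boson}

Let the flat theory consist of a visible sector and a secluded one. The visible sector is the SM together with any heavy fields. The secluded sector leaves at low energy a gauge boson $X$ that has $p_X\neq0$ and does not mix with hypercharge. Among the mixed operators are
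\begin{equation}
\PP\supset\epsilon_H\,O_HO_X+\epsilon_G\,O_GO_X,\qquad \Omega^2\supset\omega_{HX}\,O_HO_X+\omega_{GX}\,O_GO_X .
\end{equation}
The additional hypothesis is that the sectors couple to curvature {\bf additively} at this order:
\begin{equation}
\omega_{HX}=\omega_{GX}=0 .
\label{additive}
\end{equation}
This is automatic in the class (\ref{class}), because $O_iO_X\RR$ has dimension six. For the general action (\ref{general}) it is an assumption. It resembles the sequestered form of supergravity \cite{rs}, in which two sectors add in the coefficient of the curvature. Within each sector $\Omega^2$ remains unrestricted, so all the breaking caused by the cutoff is still absorbed.

Under (\ref{additive}), the coefficients of $O_V$, $O_H$, $O_GO_X$ and $O_HO_X$ in (\ref{match}) are
\begin{equation}
p_V=p_-\omega_V,\quad p_H=p_-\omega_H-m^2,\quad \epsilon_G=-2\rho\,\omega_G\omega_X,\quad \epsilon_H=-(m^2+2\rho\,\omega_H)\,\omega_X .
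\end{equation}
Neither derivative operators nor $\LL'_{\geq5}$ contribute to these. Eliminating the $\omega_i$, and using $p_-+2\rho=p_+$, gives the sum rules
\begin{equation}
\rho=-\frac{p_-^2}{2p_Gp_X}\,\epsilon_G,\qquad m^2=-\frac{p_-^2}{p_+p_X}\Big(\epsilon_H-\frac{p_H}{p_G}\,\epsilon_G\Big).
\label{sumrule}
\end{equation}
For $\epsilon_G\neq0$ the first is a quadratic equation for $\rho$ whose roots have product $p_0^2$. For small $\epsilon_G$, exactly one root satisfies $|\rho|<|p_0|$, and it vanishes with $\epsilon_G$.

Suppose now that the two sectors interact in flat spacetime only through a coupling $\lambda_{HS}$, and that the cutoff acts on each field separately. At $\lambda_{HS}=0$ the path integral factorizes, so the effective action is a sum and $\epsilon_H=\epsilon_G=0$. Every diagram that contributes to $\epsilon_H$ or $\epsilon_G$ therefore carries a factor $\lambda_{HS}$. Together with (\ref{sumrule}) this proves:

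\medskip\noindent{\bf Result 3.} {\it In a gravitization (\ref{general}) that obeys (\ref{additive}), $m^2$ and $\rho$ are given by (\ref{sumrule}). They vanish for decoupled sectors, and are proportional to $\lambda_{HS}$ at every order in the flat spacetime loop expansion. This holds for arbitrary masses and couplings in the visible sector.}\medskip

The additive corrections that make up the hierarchy problem all sit in $p_H$, whether they come from the cutoff or from heavy particles. In (\ref{sumrule}) they multiply a portal coupling. A small $\lambda_{HS}$ is technically natural, since at zero the flat theory has a separate Poincar\'e symmetry for each sector \cite{foot}. In ordinary field theory that observation protects the Higgs only from the secluded sector. Through (\ref{sumrule}) it protects the Higgs from the visible sector as well. Under (\ref{additive}) this settles Problem 3.

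\subsection{Breaking the Electroweak Symmetry}

A minimal secluded sector is a $U(1)$ gauge field $X$ and one complex scalar $S$, of charge $e$ and mass $m_S\lesssim\Lambda$. The scalar need not be light. Charge conjugation in this sector forbids mixing with hypercharge, and the only portal is the potential term $\lambda_{HS}H^\dagger H\,S^\dagger S$.

For constant fields the $S$ loop gives the potential $\int\frac{d^4k}{(2\pi)^4}\ln[(k+eX)^2+\bar m^2]$, with $|k|<\Lambda$ and $\bar m^2=m_S^2+\lambda_{HS}O_H$. Its part quadratic in $X$ is
\begin{equation}
\frac{e^2O_X}{16\pi^2}\int_0^{\Lambda^2}\!dy\left[\frac{y}{y+\bar m^2}-\frac{y^2}{2(y+\bar m^2)^2}\right]=\frac{e^2O_X}{32\pi^2}\,\frac{\Lambda^4}{\Lambda^2+\bar m^2}.
\end{equation}
Since $\PP$ contains minus the potential, at one loop
\begin{equation}
p_X=-\frac{e^2\Lambda^4}{32\pi^2(\Lambda^2+m_S^2)},\qquad \epsilon_H=-\frac{\lambda_{HS}\,p_X}{\Lambda^2+m_S^2},\qquad \epsilon_G=0 .
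\end{equation}
At this order (\ref{sumrule}) gives $\rho=0$ and
\begin{equation}
m^2=\frac{\lambda_{HS}\,p_0}{\Lambda^2+m_S^2}=\frac{2K}{\Lambda^2+m_S^2}\,\lambda_{HS}M_{Pl}^2 .
\label{mH}
\end{equation}
For $K=-\Lambda^2$, a positive portal coupling breaks the electroweak symmetry. The observed $m^2\simeq-(88\ {\rm GeV})^2$ corresponds to $\lambda_{HS}\sim10^{-33}$. This value is radiatively stable, but it is not explained.

At higher loops $\epsilon_G$ need not vanish. Then $\rho$ is of order $\lambda_{HS}\Lambda^4$ times loop factors, far above its observed value. It can be tuned away by allowing $\omega_{GX}=\epsilon_G/p_0$. The Higgs sum rule survives this tuning in the form $m^2=-p_0\epsilon_H/p_X$.

\subsection{Admitting Heavy Right-Handed Neutrinos}

The see-saw is the hardest case for the earlier mechanisms. In \cite{d17} it requires degenerate right-handed neutrinos placed at the cutoff, and about $10^{13}$ secluded bosonic degrees of freedom. In \cite{d19} their masses must stay below about $10^3$ TeV.

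Here they are integrated out in flat spacetime with the other heavy fields. Their thresholds enter $p_0$ and $p_H$, and the dimension-five operator that gives neutrino masses is placed in $\LL'_{\geq5}$. Result 3 applies unchanged, and at fixed $M_{Pl}$ and $K$ the leading formula (\ref{mH}) contains neither their masses nor their Yukawa couplings. Hierarchical masses with couplings of order one are therefore allowed. The same holds for heavy scalars with sizable Higgs couplings. Table~\ref{tab} compares the three constructions.

\begin{table}
\caption{\label{tab} The present construction and its predecessors. The entries marked with an asterisk use the secluded gauge boson and hypothesis (\ref{additive}).}
\footnotesize
\begin{tabular}{|l|l|l|l|}
\hline
 & Gravitization \cite{d17} & Symmergence \cite{d19,d21,d23,d23b} & This work\\ \hline
Cut-view exists & No & Yes & Yes\\ \hline
Hard masses removed & By substitution & Up to $O(G_N)$ & Exactly\\ \hline
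$\Lambda$-independent breaking & Not treated & Not treated & Removed to all orders\\ \hline
Form of the curved action & Postulated & Postulated & Unique in class (\ref{class})\\ \hline
New fields needed for $G_N$ & $\simeq1325$ bosons & Heavy bosons & None\\ \hline
Heavy thresholds in $m^2$ & Additive & Additive & Multiplicative$^*$\\ \hline
Right-handed neutrinos & Degenerate, at $\Lambda$ & $\lesssim10^3$ TeV & Any mass below $\Lambda$\,$^*$\\ \hline
\end{tabular}
\end{table}

\section{Conclusion}
\label{conc}

A flat spacetime effective action damaged by a cutoff is the cut-view of an exactly gauge-invariant theory of Einstein gravity. The conformal factor of the metric compensates the gauge transformations, and in doing so absorbs the hard masses and every other non-invariant operator. Within the class (\ref{class}) there is no other way to restore the symmetry. With a secluded gauge boson that couples additively to curvature, the same symmetry makes the Higgs mass-squared proportional to a portal coupling, whatever heavy particles the visible sector contains.

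Several questions remain. First, the order of operations is a postulate, and Result 3 depends on it. The action (\ref{einstein}) is an ordinary one, so a heavy field quantized after gravitization would shift the Higgs mass in the usual way. Nothing here solves the hierarchy problem of conventional quantum field theory in curved spacetime, and graviton loops have not been considered. Second, the additivity (\ref{additive}) follows from power counting only at dimension four. A microscopic origin is needed for it, and for the values of $K$ and $\lambda_{HS}$. Third, the vacuum energy produced by the portal, by electroweak breaking and by QCD still has to be tuned.

\end{document}
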